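\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\fd}{\dim_{\mathrm{F}}}
\newcommand{\fs}{\dim^\theta_{\mathrm{F}}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{The Fourier spectrum and sharp thresholds for distance sets}
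\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how large the Fourier spectrum of a set in $\R^d$ must be to force its distance set to have positive Lebesgue measure. For the Fourier dimension, the threshold is exactly $2$ in all sufficiently large dimensions. This disproves a conjecture of Fraser and Pham, which predicts the value $1$. For the spectrum at $\theta>0$, we lower the known threshold to $\theta d/2+O(1/\theta)$, which is optimal up to the error term. The behaviour changes at $\theta\approx d^{-1/2}$: below this scale the threshold is $2+(1+o(1))\theta d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Distance sets: background and main results}

A compact set $X\subseteq\R^d$, $d\geq2$, of Hausdorff dimension greater than $d/2$ has a distance set
\[
D(X)=\{|x-y|:x,y\in X\}
\]
of positive Lebesgue measure. This is Falconer's conjecture \cite{falconer}, recently proved in \cite{openai}. The examples showing that $d/2$ is optimal are built from lattices and have very poor Fourier decay, so much less dimension should suffice when some decay is available. The Fourier spectrum, introduced by Fraser \cite{fraser}, gives a scale of such decay assumptions, with the Fourier dimension at one end and the Hausdorff dimension at the other.

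In this paper we study the optimal threshold along this scale. We first lower the known thresholds (Theorem \ref{upper}) and then construct sets with good Fourier decay and few distances (Theorem \ref{lower}). In high dimensions these results determine the threshold exactly for the Fourier dimension, and asymptotically at all parameters outside a transition window (Corollary \ref{asymp}).

\subsection{Background: the Fourier spectrum and previous thresholds}

The notation $A\lesssim B$ stands for $A\leq CB$ with a constant $C$ independent of the variables under consideration, and $A\approx B$ for $A\lesssim B\lesssim A$. We put $e(t)=e^{2\pi it}$ and $\widehat\mu(\xi)=\int e(-\xi\cdot x)\,d\mu(x)$. Following \cite{fraser}, for a finite Borel measure $\mu$ on $\R^d$ and $\theta\in(0,1]$, let
\[
\fs\mu=\sup\Big\{s\geq0:\int|\widehat\mu(\xi)|^{2/\theta}|\xi|^{s/\theta-d}\,d\xi<\infty\Big\}.
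\]
At $\theta=0$ we take the Fourier dimension $\fd\mu=\sup\{s\geq0:|\widehat\mu(\xi)|^2\lesssim|\xi|^{-s}\}$. For a set $X$, $\fs X$ is the supremum of $\min\{\fs\mu,d\}$ over non-zero $\mu$ with $\spt\mu\subseteq X$. The function $\theta\mapsto\fs\mu$ is concave and non-decreasing, and compactly supported measures suffice in the definition of $\fs X$; see \cite[Theorem 1.1 and the proof of Theorem 1.5]{fraser}. Our object of study is
\[
\tau_d(\theta)=\sup\{\fs X: X\subseteq\R^d\text{ compact},\ \mathcal L^1(D(X))=0\}.
\]

Extending work of Mattila \cite{mattiladistance}, Fraser \cite[Theorem 7.1]{fraser} proved that $\mathcal L^1(D(X))>0$ whenever $\fs X+\fd^{1-\theta}X>d$. In particular $\tau_d(1/2)\leq d/2$. By \cite{openai}, we now know that $\tau_d(\theta)\leq\tau_d(1)=d/2$ for all $\theta$. Fraser and Pham \cite[Sections 2 and 3]{fp} were able to go below $d/2$. For $d\geq4$ their results give
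\begin{equation}\label{known}
\max\Big\{\frac{\theta d}2,\frac12\Big\}\leq\tau_d(\theta)\leq
\begin{cases}
\min\{2+\theta d,\sqrt d\},&0\leq\theta\leq d^{-1/2},\\
(2+\theta d)/(1+2\theta),&d^{-1/2}\leq\theta\leq1/2,\\
1+\theta d/2,&1/2\leq\theta\leq1.
\end{cases}
\end{equation}
They conjectured \cite[Conjecture 4.1]{fp} that $\hd D(\spt\mu)=1$ as soon as $\fs\mu\geq1+(d/2-1)\theta$ for some $\theta$, and in particular as soon as $\fd\mu\geq1$.

\subsection{Main results}

Write $D_y(X)=\{|x-y|:x\in X\}$ for the pinned distance set.

\begin{thm}\label{upper}
Let $d\geq4$, $\theta\in[0,1]$, and let $k$ be an even integer with $2\leq k\leq\sqrt d$. If $X\subseteq\R^d$ is a Borel set with
\[
\fs X>\frac{\theta d+k}{1+\min\{1,k\theta\}},
\]
then $\mathcal L^1(D_y(X))>0$ for some $y\in X$. Consequently,
\begin{equation}\label{largetheta}
\frac{\theta d}{2}\leq\tau_d(\theta)\leq\frac{\theta d}2+\Big\lceil\frac1{2\theta}\Big\rceil\qquad(2/\sqrt d\leq\theta\leq1).
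\end{equation}
\end{thm}

The choice $k=2$ recovers the upper bound in \eqref{known}. For every fixed $\theta\in(0,1/2)$, larger $k$ improves the coefficient of $d$ to its optimal value. For example, at $\theta=1/4$ the threshold $d/6+4/3$ becomes $d/8+2$. For small $\theta$, on the other hand, there is almost no room for improvement.

\begin{thm}\label{lower}
For every $\eps\in(0,1)$ there are $c>0$ and $d_0$ such that the following hold for all $d\geq d_0$.
\begin{enumerate}
\item There is a compact $X\subseteq\R^d$ with $\mathcal L^1(D(X))=0$ and
\[
\fs X\geq2+(1-\eps)\theta d\qquad\text{for all }\theta\in[0,c/\sqrt d].
\]
\item For every $\eta>0$ there is a compact $X\subseteq\R^d$ with $\hd D(X)<1$ and $\fs X\geq2-\eta+(1-\eps)\theta d$ for all $\theta\in[0,c/\sqrt d]$.
\end{enumerate}
\end{thm}

Part (2) disproves the conjecture of Fraser and Pham in every large dimension and on a whole interval of $\theta$. It also shows that their theorem that $\fd X\geq2$ implies $\hd D(X)=1$ is optimal. Combining the two theorems gives the following.

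\begin{cor}\label{asymp}
For all sufficiently large $d$ we have $\tau_d(0)=2$, and the supremum is attained. Moreover, as $d\to\infty$ with $\theta=\theta(d)$,
\[
\tau_d(\theta)=\begin{cases}2+(1+o(1))\,\theta d&\text{if }\theta\sqrt d\to0,\\ (1/2+o(1))\,\theta d&\text{if }\theta\sqrt d\to\infty.\end{cases}
\]
\end{cor}

We do not determine $\tau_d(\theta)$ exactly for any $\theta\in(0,1)$, and the dimension $d_0$ produced by our proof is very large.

\begin{ques}
What is the smallest $d$ with $\tau_d(0)=2$? What is the asymptotic behaviour of $\tau_d(c/\sqrt d)$ for fixed $c>0$? Is $\tau_d(1/2)=d/4$ for large $d$?
\end{ques}

Theorem \ref{upper} is proved in Section \ref{secupper} by a short moment argument. Theorem \ref{lower} takes more work. We arrange that $|x(u)-x(v)|^2$ is a function of a bilinear form $R(u,v)$, where $x$ is a \emph{quadratic} map from a subset of $\R^n$ to $\R^d$. Section \ref{secrandom} shows that one can pass to a subset on which $R$ takes few values while losing almost no cancellation in quadratic phases. Section \ref{secmodel} constructs $x$ so that the phases $\xi\cdot x(u)$ have rank at least two, which is the source of the exponent $2$.

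\section{Upper bounds: higher moments and pinned distances}\label{secupper}

Theorem \ref{upper} follows from a result for two measures, which also gives dimension estimates. The case $k=2$ is a refinement of \cite[Theorems 2.1 and 2.4]{fp}. Passing to higher even moments is a standard device for bilinear exponential sums; for related uses over finite fields see \cite{cheong,senger}.

\begin{thm}\label{twomeasures}
Let $\mu,\nu$ be compactly supported probability measures on $\R^d$, let $k\geq2$ be even and let $\theta\in[0,1]$. Put
\[
s=\min\{d,\,k\fd^{1/k}\mu\},\qquad\beta=\frac1k\min\{s,\ \fs\nu-\theta(d-s)\}.
\]
Then, for $\nu$-almost all $y$, we have $\hd D_y(\spt\mu)\geq\min\{1,\beta\}$, and $\mathcal L^1(D_y(\spt\mu))>0$ if $\beta>1$.
\end{thm}

\begin{proof}
Assume $\beta>0$ and fix $0<s'<s$ and $0<t<\fs\nu$. Let $\varrho$ be the distribution of $x_1-x_2+\dots+x_{k-1}-x_k$, where the $x_i$ are independent with law $\mu$. Since $\widehat\varrho=|\widehat\mu|^k$, the $s'$-energy of $\varrho$ is finite. Hence $\sum_I\varrho(I)^2\lesssim\delta^{s'}$, the sum being over the cubes of the $\delta$-grid, and so $\varrho(B(0,\delta))\lesssim\delta^{s'/2}$.

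For $\lambda\geq2$ put $F_\lambda(y)=\int e(\lambda|x-y|^2)\,d\mu(x)$. When $|F_\lambda(y)|^k$ is expanded the terms $\lambda|y|^2$ cancel. Integrating in $y$ first gives
\[
\int|F_\lambda|^k\,d\nu\leq\int|\widehat\nu(2\lambda z)|\,d\varrho(z)\leq\sum_I a_Im_I,
\]
where $I$ runs over the cubes of the unit grid, $a_I=\varrho(I/2\lambda)$ and $m_I=\sup_I|\widehat\nu|$.

For dyadic $1\leq r\lesssim\lambda$, let $\mathcal A_r$ be the set of cubes with $r\leq1+\dist(0,I)<2r$. Since $\nu$ has compact support, $\widehat\nu$ equals its convolution with a Schwartz function. Thus for $\theta>0$ and every $N$,
\[
m_I^{2/\theta}\lesssim\int|\widehat\nu(\xi)|^{2/\theta}(1+\dist(\xi,I))^{-N}\,d\xi .
\]
Summing, and using $t<\fs\nu$, we get $\|m\|_{\ell^{2/\theta}(\mathcal A_r)}\lesssim r^{(\theta d-t)/2}$. For $\theta=0$ this holds by definition. By H\"older's inequality,
\[
\sum_{\mathcal A_r}a_Im_I\leq\Big(\sum_{\mathcal A_r}a_I\Big)^{1-\theta}\Big(\sum_I a_I^2\Big)^{\theta/2}\|m\|_{\ell^{2/\theta}(\mathcal A_r)}\lesssim(r/\lambda)^{(1-\theta)s'/2}\lambda^{-\theta s'/2}r^{(\theta d-t)/2}.
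\]
The right hand side is a power of $r$, so it is largest at $r=1$ or $r\approx\lambda$. Its values there are comparable to $\lambda^{-s'/2}$ and $\lambda^{-(t-\theta(d-s'))/2}$. Summing over $r$ and taking $s',t$ close to their upper limits, we obtain for every $\beta'<\beta$
\[
\int|F_\lambda|^2\,d\nu\leq\Big(\int|F_\lambda|^k\,d\nu\Big)^{2/k}\lesssim\lambda^{-\beta'}.
\]
By Fubini's theorem, for $\nu$-almost all $y$ the image of $\mu$ under $x\mapsto|x-y|^2$ has Sobolev dimension at least $\beta$. Both claims follow from \cite[Theorem 5.4]{mattila}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Choose a compactly supported probability measure $\mu$ on $X$ such that $t=\min\{d,\fs\mu\}$ exceeds the stated threshold. That threshold is at least $k$ because $k^2\leq d$. Apply Theorem \ref{twomeasures} with $\nu=\mu$. Concavity and monotonicity give $s\geq\min\{d,\,t\min\{k,1/\theta\}\}\geq t>k$. If $s=d$, then $t-\theta(d-s)=t>k$. Otherwise
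\[
t-\theta(d-s)\geq t(1+\min\{1,k\theta\})-\theta d>k.
\]
Hence $\beta>1$. For \eqref{largetheta}, take $k=2\lceil1/(2\theta)\rceil\leq2/\theta$ and use the lower bound in \eqref{known}.
\end{proof}

\section{Few products: random progressions and quadratic phases}\label{secrandom}

Let $\cQ$ be the space of quadratic forms on $\R^n$, identified with symmetric matrices and given the operator norm. Let $J$ be a diagonal matrix with entries $\pm1$ and put $R(u,v)=u\cdot Jv$.

Throughout this section $\sigma$ is a non-zero Radon measure on $\R^n$, $0\leq\kappa<n/6$, and $\omega:\cQ\to(0,\infty)$. We assume that, for some constant $C$,
\begin{gather}
\omega(P')\leq(1+|P-P'|)^C\omega(P),\label{moderate}\\
\Big|\int e(P(u)+\zeta\cdot u)\,\phi\Big(\frac{u-u_0}{\delta}\Big)\,d\sigma(u)\Big|\lesssim\delta^{n-\kappa}\omega(P)\label{hyp}
\end{gather}
for all $P,P'\in\cQ$, $\zeta,u_0\in\R^n$, $\delta\in(0,1]$ and $\phi\in C_c^\infty(\R^n)$. The implicit constant may depend on $\phi$ only through upper bounds for $\|\phi\|_{C^{n+1}}$ and $\sup\{|u|:u\in\spt\phi\}$.

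\begin{prop}\label{transfer}
For a measure $\mu$, write $\Pi(\mu)=\{R(u,v):u,v\in\spt\mu,\ u\neq v\}$ and consider the estimate
\begin{equation}\label{inherit}
\Big|\int e(P(u))\,d\mu(u)\Big|\lesssim_\eta(1+|P|)^\eta\,\omega(P)\qquad(P\in\cQ).
\end{equation}
There is a non-zero finite measure $\mu$ with compact support in $\spt\sigma$ such that $\mathcal L^1(\Pi(\mu))=0$ and \eqref{inherit} holds for all $\eta>0$. For each fixed $\eta>0$ there is such a measure satisfying \eqref{inherit} and $\hd\Pi(\mu)<1$.
\end{prop}

We confine $v$ to a random generalised arithmetic progression of large rank, and $u$ to the dual Bohr set; see \cite{taovu} for these notions. Let $q$ be a prime and $G=\F_q^n$. For $h:G\to\mathbb C$ put $\widehat h(\zeta)=q^{-n}\sum_zh(z)e(-z\cdot\zeta/q)$. Let $w_1,\dots,w_K$ be independent uniform elements of $G$, and for $\alpha\in\F_q^K$ write $\alpha\cdot w=\sum_j\alpha_jw_j$. Linearly independent vectors $\alpha$ give independent uniform points $\alpha\cdot w$. The first lemma measures the cost of linear dependence.

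\begin{lma}\label{forms}
Suppose that $\alpha^1,\dots,\alpha^p\in\F_q^K$ span a space of dimension $p-t$. If $H\geq1$, $\|h_i\|_\infty\leq H$ and $\|\widehat{h_i}\|_\infty\leq1$ for all $i$, then
\[
\Big|\E\prod_{i=1}^ph_i(\alpha^i\cdot w)\Big|\leq H^{2t}.
\]
\end{lma}

\begin{proof}
Choose $I$ so that $(\alpha^i)_{i\in I}$ is a basis of the span. Let $\beta^1,\dots,\beta^s$ be a basis for the span of the other $t$ vectors, so $s\leq t$. By the exchange lemma, $I=I'\sqcup I''$ with $|I'|=s$, where the $\beta^j$ together with $(\alpha^i)_{i\in I''}$ form a basis. Then $x=(\beta^j\cdot w)_{j\leq s}$ and $y=(\alpha^i\cdot w)_{i\in I''}$ are independent and uniform, and $(\alpha^i\cdot w)_{i\in I'}=Mx+M'y$ with $M$ invertible.

The product over $i\notin I$ has the form $\Phi(x)$ and the product over $I'$ has the form $\Psi(Mx+M'y)$, where $|\Phi|\leq H^t$ and $|\Psi|\leq H^s$. Expanding $\Psi$ in characters, the expectation equals
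\[
\sum_{\zeta\in G^s}\widehat\Psi(\zeta)\,\widehat\Phi(-M^T\zeta)\prod_{i\in I''}\widehat{h_i}\big(-(M'^T\zeta)_i\big).
\]
By the Cauchy--Schwarz inequality and Parseval's identity this has modulus at most $H^{t+s}$.
\end{proof}

\begin{lma}\label{step}
For each $\eta>0$ there is $\gamma\in(0,1/2)$ with the following property. Given $g_1,g_2\in C_c^\infty(\R^n)$, for all large primes $q$ there are smooth functions $F_1,F_2\geq0$ such that
\begin{equation}\label{small}
\sup_{P\in\cQ}\frac{\big|\int e(P(u))(F_i(u)-1)g_i(u)\,d\sigma(u)\big|}{(1+|P|)^\eta\omega(P)}\to0\quad\text{as }q\to\infty\qquad(i=1,2),
\end{equation}
and such that, for $u\in\spt F_1$ and $v\in\spt F_2$ in any fixed bounded set,
\begin{equation}\label{few}
\dist\big(R(u,v),\,q^{2\gamma-1}\Z\big)\lesssim q^{\gamma-1}.
\end{equation}
\end{lma}

\begin{proof}
Fix an even integer $p$ with $\eta p>\dim\cQ$. We will choose $K$ large and then $\gamma$ small, depending only on $n,\kappa,p$. Set
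\[
L=\lfloor q^{n/(3K)}\rfloor,\qquad\delta=q^{\gamma-1},\qquad H=q^{\kappa+n\gamma}.
\]
Let $I=\{1,\dots,\lfloor1/(\delta KL)\rfloor\}\subseteq\F_q$ and $\chi(x)=q|I|^{-2}\#\{(i,i')\in I^2:i-i'=x\}$. Then $0\leq\widehat\chi\leq1$, $\widehat\chi(0)=1$ and
\[
\Lambda:=\sum_{x\in\F_q}\widehat\chi(x)=q/|I|\lesssim Lq^\gamma.
\]
Fix a non-negative $\psi\in C_c^\infty(\R^n)$ with $\sum_{z\in\Z^n}\psi(\cdot-z)=1$. Define
\[
f_1(z)=\prod_{j=1}^K\chi(R(z,w_j)),\quad f_2=\frac{q^n}{L^K}\sum_{\alpha\in\{1,\dots,L\}^K}\mathbf 1_{\{\alpha\cdot w\}},\quad F_i(u)=\sum_{z\in\Z^n}f_i(z)\psi(u/\delta-z),
\]
where $f_i$ is regarded as a periodic function on $\Z^n$.

If $f_1(z)f_2(z')\neq0$, then $R(z,z')\equiv\sum_j\alpha_jR(z,w_j)\pmod q$ for some $\alpha\in\{1,\dots,L\}^K$, and so $R(z,z')\in q\Z+[-1/\delta,1/\delta]$. For bounded $u=\delta z+O(\delta)$ and $v=\delta z'+O(\delta)$ we have $R(u,v)=\delta^2R(z,z')+O(\delta)$. This proves \eqref{few} for every choice of $w$.

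Let $\mathcal E_i(P)$ be the integral in \eqref{small}. We claim that
\begin{equation}\label{moment}
\sup_{P\in\cQ}\E\,|\mathcal E_i(P)/\omega(P)|^p\to0\qquad(q\to\infty).
\end{equation}
Fix $i$ and $P$, and define $h:G\to\mathbb C$ by
\[
h(z)=\frac{q^n}{\omega(P)}\sum_{z'\equiv z\ (\mathrm{mod}\ q)}\int e(P(u))g_i(u)\psi(u/\delta-z')\,d\sigma(u).
\]
For large $q$ at most one term is non-zero, so \eqref{hyp} gives $\|h\|_\infty\lesssim q^n\delta^{n-\kappa}\leq H$. By Poisson summation,
\[
\widehat h(\zeta)=\frac1{\omega(P)}\sum_{l\in\Z^n}\widehat\psi(l-\zeta/q)\int e\big(P(u)+(l-\zeta/q)\cdot u/\delta\big)g_i(u)\,d\sigma(u),
\]
so \eqref{hyp} also gives $\|\widehat h\|_\infty\lesssim1$. Since the translates of $\psi$ sum to $1$,
\[
\mathcal E_i(P)/\omega(P)=q^{-n}\sum_{z\in G}f_i(z)h(z)-\widehat h(0).
\]

First suppose $i=1$. The last expression equals $\sum_{\alpha\neq0}c_\alpha\widehat h(-J(\alpha\cdot w))$, where $c_\alpha=\prod_j\widehat\chi(\alpha_j)$. The total weight $\sum c_\alpha$ of a $t$-dimensional subspace of $\F_q^K$ is at most $\Lambda^t$, since its vectors are determined by $t$ of their coordinates. Hence the $p$-tuples of rank $t$ have total weight $O(\Lambda^{(K+p)t})$. By Parseval's identity the mean of $|\widehat h|$ is $O(q^{-n/2}H)$. In a tuple of rank $t$, use this for $t$ independent vectors and use $\|\widehat h\|_\infty\lesssim1$ for the rest. This gives
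\[
\E|\mathcal E_1(P)/\omega(P)|^p\lesssim\sum_{t=1}^p\big(\Lambda^{K+p}q^{-n/2}H\big)^t.
\]

Now suppose $i=2$. The expression is the average of $h(\alpha\cdot w)-\widehat h(0)$ over $\alpha\in\{1,\dots,L\}^K$. On expanding the $p$th moment, the linearly independent tuples contribute zero. The proportion of tuples of rank $p-t$ is $O(L^{(p-K)t})$. By Lemma \ref{forms},
\[
\E|\mathcal E_2(P)/\omega(P)|^p\lesssim\sum_{t=1}^p\big(L^{p-K}H^2\big)^t.
\]
If we let $\gamma\to0$ and then $K\to\infty$, the exponents of $q$ in the two brackets tend to $\kappa-n/6$ and $2\kappa-n/3$. Both are negative, so a suitable choice of $K$ and $\gamma$ gives \eqref{moment}.

Finally, as a function on $\cQ$, $\mathcal E_i$ is the Fourier transform of a signed measure supported in a fixed compact set. It therefore equals its convolution with a fixed Schwartz function. By \eqref{moderate} and H\"older's inequality, the $p$th power of the supremum in \eqref{small} is at most a constant times
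\[
\int_{\cQ}|\mathcal E_i(P)/\omega(P)|^p(1+|P|)^{-\eta p}\,dP.
\]
The expectation of this tends to zero by \eqref{moment}, so a suitable $w$ exists.
\end{proof}

We now iterate, multiplying by increasingly oscillatory densities as in Kaufman's construction of Salem sets \cite{kaufman}.

\begin{proof}[Proof of Proposition \ref{transfer}]
List all pairs $(O_j,O_j')$ of open balls with rational centres and radii and disjoint closures, each pair occurring infinitely often. Choose smooth cutoffs $0\leq\vartheta_j,\vartheta_j'\leq1$ with disjoint supports, equal to $1$ on $O_j$ and $O_j'$ respectively. Put $\eta_j=1/j$ for the first claim and $\eta_j=\eta$ for the second, and let $\gamma_j$ be given by Lemma \ref{step}.

Start with a non-negative $g_0\in C_c^\infty(\R^n)$ with $\int g_0\,d\sigma=1$. Given $g_{j-1}$, apply Lemma \ref{step} to $\vartheta_jg_{j-1}$ and $\vartheta_j'g_{j-1}$, and set
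\[
g_j=g_{j-1}\big(1+\vartheta_j(F_1-1)+\vartheta_j'(F_2-1)\big)\geq0.
\]
We choose the prime $q=q_j$ so large that $q_j^{-\gamma_j^2}\leq1/j$ and both suprema in \eqref{small} are at most $2^{-j-2}/\omega(0)$. The measures $g_j\sigma$ then have mass in $[1/2,3/2]$. Let $\mu$ be a weak limit point. It is supported in $\spt\sigma\cap\bigcap_j\spt g_j$. To obtain \eqref{inherit}, fix $j_0$ with $\eta_{j_0}\leq\eta$, apply \eqref{hyp} to $g_{j_0}$, and sum \eqref{small} over $j>j_0$.

We have $O_j\cap\spt\mu\subseteq\spt F_1$ and $O_j'\cap\spt\mu\subseteq\spt F_2$. By \eqref{few}, the values of $R$ on the product of these two sets are covered by $O(q_j^{1-2\gamma_j})$ intervals of length $O(q_j^{\gamma_j-1})$. The sum of the $(1-\gamma_j)$th powers of these lengths is $O(q_j^{-\gamma_j^2})=O(1/j)$. Since each pair of balls recurs, the corresponding set of values is Lebesgue null, and has dimension at most $1-\gamma$ if $\gamma_j=\gamma$ is constant. Countably many such sets cover $\Pi(\mu)$.
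\end{proof}

\section{The construction: quadratic forms and Euclidean distances}\label{secmodel}

We want a set $M\subseteq\R^n$ of small codimension on which a constant minus $2R(u,v)^2$ is a squared Euclidean distance. A sphere, with $R$ the dot product, has this property. However, squares of linear forms then occur among the phases $\xi\cdot x(u)$, and they limit the Fourier dimension to $1$. To exclude them we take $R$ with two negative directions. The kernel $R^2$ then has $2(n-2)$ negative directions, which must all be removed by quadratic equations. Most of these will be matrix equations $Ay=0$, which are cheap in codimension when $A$ has small rank.

\subsection{The equations and the embedding}

Fix $\rho=320$ and an integer $r\geq\max\{2600,2000/\eps\}$. Let $n$ be large in terms of $r$, and write $n=a+rb$ with integers $a,b$ such that $4r^2\leq a<4r^2+r$. Put $m=2(a-2)$. We also use two free integer parameters, $0\leq r'\leq2r$ and $m\leq m'<m+b$, whose only purpose is to reach every large $d$. Implicit constants may depend on all of these parameters.

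Write $\R^n=S\oplus Y$. The space $S$ has dimension $a$ and consists of quadruples $(A,B,Z,p)$, where $A,B$ are symmetric $r\times r$ matrices, $Z$ is an $r\times r'$ matrix, and $p$ is a vector supplying the remaining dimensions. The space $Y$ consists of the $r\times b$ matrices $y$. As coordinates we take
\[
u_1=(r^3-r)^{-1/2}\tr A,\qquad u_2=(r^3-r)^{-1/2}\tr B,
\]
followed by Hilbert--Schmidt orthonormal coordinates for the traceless parts of $A$ and $B$, and then the entries of $Z$, $p$ and $y$. Let $J=\operatorname{diag}(-1,-1,1,\dots,1)$. We write $R$ also for the quadratic form $R(u,u)$, and $P^S,P^Y$ for the restrictions of $P\in\cQ$ to $S,Y$.

Equip $\cQ$ with the non-degenerate symmetric pairing $[P,P']=\tr(PJP'J)$; the symbol $\perp$ in $\cQ$ refers to this pairing. The form $u^\sharp=R(u,\cdot)^2$ satisfies
\begin{equation}\label{sharp}
[P,u^\sharp]=P(u),\qquad[u^\sharp,v^\sharp]=R(u,v)^2.
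\end{equation}
The pairing is negative definite on the span of the $2(n-2)$ monomials $u_iu_j$ with $i\leq2<j$, and positive definite on the span of the other monomials.

Let $N\subseteq\cQ$ be spanned by the entries of $Ay$, $By$ and $Z^Ty$. The $J$-inner product of the functionals $\tr(CA)$ and $\tr(C'A)$ is $\tr(CC')-r\tr C\tr C'$. Therefore
\[
[(Ay)_{ij},(Ay)_{i'j'}]=\tfrac12\big(\tfrac{r+1}2-r\big)\delta_{ii'}\delta_{jj'},
\]
and likewise for $By$. The entries of $Z^Ty$ have positive square, and all these entries are mutually orthogonal. So $N$ is non-degenerate, has dimension $(2r+r')b$, and has a negative definite subspace of dimension $2rb$.

Let $G_1,\dots,G_m$ be the forms $\sqrt2u_iu_j$ with $i\leq2<j\leq a$. They are orthogonal and $[G_i,G_i]=-1$. Let $\cP$ be the space of forms $T$ which are block diagonal with blocks of sizes $2$, $a-2$, $rb$ and satisfy $[T,R]=0$. The pairing is positive definite on $\cP$. Given an orthonormal frame $T_1,\dots,T_{m'}$ in $\cP$, put
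\[
Q_0=R,\qquad Q_i=T_i+G_i\quad(1\leq i\leq m),\qquad Q_i=T_i\quad(m<i\leq m').
\]

\begin{lma}\label{frame}
The frame can be chosen so that
\begin{enumerate}
\item $Q_1,\dots,Q_m$ have no common zero in $\R^n\setminus\{0\}$;
\item every non-trivial linear combination of $Q_0^Y,\dots,Q_{m'}^Y$ has rank at least $rb/2$.
\end{enumerate}
\end{lma}

\begin{proof}
Condition (1) is open. To see that it can be met, let $\cP_S$ be the space of forms in $\cP$ depending only on the $S$ variables. For $w\in S\setminus\{0\}$, the orthogonal projection $\pi(w)$ of $w^\sharp$ to $\cP_S$ is non-zero. Indeed, otherwise the two diagonal blocks of $w^\sharp$, which have rank at most one, would form a multiple of $R^S$, forcing $w=0$.

For an orthonormal frame $T_2,\dots,T_m$ in $\cP_S$, the equations $Q_2(w)=\dots=Q_m(w)=0$ prescribe the $m-1$ numbers $[T_i,\pi(w)]$. These are $m-1$ coordinates of a rotation of the non-zero vector $\pi(w)$, so the frames satisfying the equations form a set of codimension at least $m-1$. The lines in $S$ form a family of dimension $a-1<m-1$, and all the sets involved are semi-algebraic. Hence for some frame $Q_2,\dots,Q_m$ have no common zero in $S\setminus\{0\}$. Let $T_1$ be the normalisation of $|y|^2-(rb/a)R^S$, which lies in $\cP$ and is orthogonal to $\cP_S$, and complete the frame arbitrarily. A common zero of $Q_1,\dots,Q_m$ has zero $S$ component, and then $Q_1=0$ gives $y=0$.

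The frames for which (2) fails for some \emph{complex} combination form an algebraic subset of the connected Stiefel manifold of frames. To see that it is proper, take $T_i$ to be the diagonal form on $Y$ whose entries are the values of the $i$th orthonormal polynomial on $\{1,\dots,rb\}$. Since $Q_0^Y$ is the identity, every non-trivial combination then has rank at least $rb-m'\geq rb/2$. So (2) holds on a dense set of frames, which meets the open set where (1) holds.
\end{proof}

Fix such a frame, and put
\[
W=N\oplus\operatorname{span}(Q_0,\dots,Q_{m'}),\qquad\cN=\operatorname{span}(Q_1,\dots,Q_m).
\]
The $Q_i$ are orthogonal to each other and to $N$, and $[Q_i,Q_i]=0$ precisely for $1\leq i\leq m$. Hence $W\cap W^\perp=\cN$. Moreover, $W$ contains a negative semidefinite subspace of dimension $2rb+m=2(n-2)$, which is the largest possible dimension of such a subspace of $\cQ$. A negative vector in $W^\perp$ would enlarge it, so the pairing is positive semidefinite on $W^\perp$. Thus $W^\perp/\cN$ is a Euclidean space, which we identify with $\R^d$, where
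\begin{equation}\label{dimension}
d=\tfrac12n(n+1)-(2r+r')b-m-m'-1.
\end{equation}
For fixed $n$, the largest value $d_n$ of \eqref{dimension} is $n(n+1)/2-2n+O_r(1)$, and every integer in $[d_n-2rb,d_n]$ occurs. Since $d_n-d_{n-1}=n+O_r(1)\leq2rb$, every large $d$ occurs for some $n$. Also $n^2/3\leq d\leq n^2$.

For a $\rho$-dimensional subspace $E\subseteq\R^r$, let $V_E\subseteq\R^n$ be the subspace on which the columns of $A,B,Z$ lie in $E$ and the columns of $y$ lie in $E^\perp$. It has codimension at most $a+\rho b$, and all forms in $N$ vanish on it. For a vector $\mathbf c=(c_0,\dots,c_{m'})$, chosen below, put
\[
M=\bigcup_E\{u\in V_E:Q_i(u)=c_i\text{ for }0\leq i\leq m'\}.
\]
Every form in $W$ is constant on $M$. Fix $u_*\in M$ and, as in Schoenberg's embedding \cite{schoenberg}, define $x:M\to\R^d=W^\perp/\cN$ by $x(u)=u^\sharp-u_*^\sharp+\cN$. Let $\cC$ be a complement of $\cN$ in $W^\perp$. If $\xi\in\R^d$ is represented by $P\in\cC$, then $|\xi|\approx|P|$, and \eqref{sharp} gives
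\begin{equation}\label{embed}
|x(u)-x(v)|^2=2c_0^2-2R(u,v)^2,\qquad\xi\cdot x(u)=P(u)-P(u_*).
\end{equation}

\subsection{The phases have rank at least two}

Write $s_1(P)\geq s_2(P)\geq\cdots$ for the singular values of a form, and put
\[
\Delta_E(P)=s_1(P|_{V_E})\,s_2(P|_{V_E}),\qquad\Delta(P)=\max_E\Delta_E(P).
\]
Call $u\in\R^n$ \emph{elementary} if it has just one non-zero component, and this is of one of the following kinds: $A=zz^T$; $B=zz^T$; a single column of $Z$ equal to $z$; a coordinate vector for $p$; a single column of $y$ equal to $v$. Here $z$ and $v$ range over the unit ball of $\R^r$. The elementary vectors with $z\in E$ and $v\in E^\perp$ span $V_E$. Any four elementary vectors in $S$ lie in a common $V_E$, and so do any four in $Y$.

\begin{lma}\label{ranktwo}
For $P\in\cN^\perp$ we have $\Delta(P)\gtrsim\dist(P,N)^2$.
\end{lma}

\begin{proof}
We have $N\subseteq\cN^\perp$, and $\Delta$ is continuous, homogeneous of degree $2$ and invariant under adding elements of $N$. By compactness it suffices to show that if $P\in\cN^\perp$ has rank at most one on every $V_E$, then $P\in N$.

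All $2\times2$ minors of $P^S$ and $P^Y$ vanish on elementary vectors, so $P^S=\pm\ell_S^2$ and $P^Y=\pm\ell_Y^2$ for some linear forms $\ell_S,\ell_Y$. If both are non-zero, then both are non-zero on $V_E$ for generic $E$, so we may take the signs to agree. Write $\ell_S+\ell_Y=R(w,\cdot)$. The forms $Q_i$ have no mixed terms between $S$ and $Y$, so
\[
0=[P,Q_i]=\pm[w^\sharp,Q_i]=\pm Q_i(w)\qquad(1\leq i\leq m).
\]
By Lemma \ref{frame}(1), $w=0$. Thus $P$ has only mixed terms. Its rank on each $V_E$ is then even, and hence zero.

The part of $P$ pairing $A$ with the column $y_j$ has the form $H(A)\cdot y_j$, where $H$ is linear and $H(zz^T)\cdot v=0$ whenever $v\perp z$. So the quadratic polynomial map $z\mapsto H(zz^T)$ is parallel to $z$, and therefore equals $(\ell\cdot z)z$ for some $\ell\in\R^r$. That is, $H(A)=A\ell$, and this part of $P$ lies in $N$. The same applies to $B$. Similarly, the part pairing a column of $Z$ with $y_j$ is a multiple of their dot product, and the part pairing $p$ with $y$ vanishes. Hence $P\in N$.
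\end{proof}

From now on $E$ is uniformly distributed. We use the Remez-type inequality of Brudnyi and Ganzburg \cite{bg}: a non-zero polynomial $f$ of degree at most $D$ on a convex body satisfies $|f|\leq\eta\sup|f|$ on at most a proportion $O(\eta^{1/D})$ of the body. The constant depends only on $D$ and the dimension.

\begin{lma}\label{negative}
If $\Delta(P)>0$, then $\E\,\Delta_E(P)^{-1/2}\lesssim\Delta(P)^{-1/2}$.
\end{lma}

\begin{proof}
Normalise so that $\Delta(P)=1$. Uniformly in $E$, $\Delta_E(P)$ is comparable to the largest value of
\[
|P(u^1,u^3)P(u^2,u^4)-P(u^1,u^4)P(u^2,u^3)|
\]
over elementary $u^1,\dots,u^4\in V_E$. Fix the kinds and positions of the $u^i$ in a maximising configuration. The minor becomes a polynomial $f(z,v)$ in two quadruples $z,v$ of vectors in the unit ball of $\R^r$, with $u^i$ built from $z_i$ or $v_i$. Let $\varphi(z)$ be the supremum of $|f(z,v)|$ over those $v$ with $v_j\perp z_i$ for all $i,j$. Then $\sup\varphi\gtrsim1$, and $|f(z,v)|\lesssim\Delta_E(P)$ whenever $z\in E^4$ and $v\in(E^\perp)^4$.

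Let $\Gamma(z)$ be the orthogonal projection onto $\{z_1,\dots,z_4\}^\perp$ multiplied by the Gram determinant of $z$. This is a polynomial of degree $8$ in $z$, of norm at most $1$. So $\tilde f(z,v)=f(z,\Gamma(z)v_1,\dots,\Gamma(z)v_4)$ has degree at most $40$, and $|\tilde f(z,v)|\leq\varphi(z)$. If $\tilde f$ vanishes identically then so does $\varphi$, because the $z_i$ can be made linearly independent by a small perturbation orthogonal to the $v_j$. By equivalence of norms in finite dimensions, $\sup|\tilde f|\gtrsim\sup\varphi\gtrsim1$. Fixing $v$ and applying the Remez inequality, we find that $\varphi(z)\leq\eta$ has probability $O(\eta^{1/40})$ for uniformly random $z$.

Generate $E$ as the span of $80$ independent uniform quadruples $z^1,\dots,z^{80}$. Outside an event of probability $O(\eta^2)$, some $z^j$ has $\varphi(z^j)>\eta$. Now fix $j$ and condition on $z^j$. Then $E^\perp$ is a uniform $(r-\rho)$-dimensional subspace of $(z^j)^\perp$, so it can be generated by independent uniform points in the unit ball of $(z^j)^\perp$. Form eight quadruples from these points. Since $f$ has degree at most $4$ in $v$, outside an event of probability $O(\eta^2)$ one of them satisfies $|f(z^j,v)|\geq\eta\varphi(z^j)$. A union bound over $j$ shows that $\Delta_E(P)\gtrsim\eta^2$ with probability $1-O(\eta^2)$, which implies the claim.
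\end{proof}

\subsection{A measure on $M$}

Put $k=10b$ and $l=k+2\rho b=650b$. Note that $m'+1\leq2b$ and $2l\leq rb/2$. For a form $P$ on a subspace $V\subseteq\R^n$ of dimension at least $k$, set $\omega_k(P)=\prod_{i\leq k}(1+s_i(P))^{-1/2}$. With $\zeta,u_0,\delta,\phi$ as in \eqref{hyp},
\begin{equation}\label{gauss}
\Big|\int_Ve(P(u)+\zeta\cdot u)\phi\Big(\frac{u-u_0}\delta\Big)du\Big|\lesssim\delta^{\dim V}\omega_k(\delta^2P)\leq\delta^{\dim V-k}\omega_k(P).
\end{equation}
To see this, translate and rescale, and write the amplitude as $e^{-\pi|u|^2}$ times a function with integrable Fourier transform. Then diagonalise $P$ and use $|\int_\R e^{-\pi u^2}e(\lambda u^2+\zeta u)\,du|\leq(1+4\lambda^2)^{-1/4}$.

For $t\in\R^{m'+1}$ write $t\cdot Q=\sum_it_iQ_i$ and $P_t=P+t\cdot Q$. Define
\[
\omega(P)=\E\int_{\R^{m'+1}}\omega_k(P_t|_{V_E})\,dt,\qquad\lambda(P)=\inf_ts_l(P_t^Y).
\]

\begin{lma}\label{measure}
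The function $\omega$ is finite, and $\mathbf c$ can be chosen so that $M$ supports a non-zero Radon measure $\sigma$ satisfying \eqref{moderate} and \eqref{hyp} with some $\kappa<n/6$. Moreover,
\begin{equation}\label{decay}
\omega(P)\lesssim|P|^{-1}(1+\lambda(P))^{-2b}\qquad(P\in\cC\setminus\{0\}).
\end{equation}
\end{lma}

\begin{proof}
Since $V_E\cap Y$ has codimension $\rho b$ in $Y$, we have $s_k(P_t|_{V_E})\geq s_l(P_t^Y)$ for every $E$. Consequently
\begin{equation}\label{split}
\omega_k(P_t|_{V_E})\leq(1+\Delta_E(P_t))^{-1/2}\,(1+s_l(P_t^Y))^{-(k-2)/2}.
\end{equation}
By Lemma \ref{frame}(2) and compactness,
\[
|t-t'|\lesssim s_{2l}((t-t')\cdot Q^Y)\leq s_l(P_t^Y)+s_l(P_{t'}^Y).
\]
So the infimum defining $\lambda(P)$ is attained at some $t^*$, and $s_l(P_t^Y)\gtrsim\lambda(P)+|t-t^*|$. Since $(k-2)/2-(m'+1)\geq2b$, this gives
\begin{equation}\label{tint}
\int(1+s_l(P_t^Y))^{-(k-2)/2}\,dt\lesssim(1+\lambda(P))^{-2b}.
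\end{equation}
In particular $\omega$ is finite. Singular values are $1$-Lipschitz, so \eqref{moderate} holds with $C=k/2$.

If $P\in\cC$, then $P_t\in\cN^\perp$. Also $\dist(P_t,N)\geq\dist(P,W)\gtrsim|P|$, because $\cC\cap W=\{0\}$. By Lemmas \ref{ranktwo} and \ref{negative}, $\E\,\Delta_E(P_t)^{-1/2}\lesssim|P|^{-1}$ uniformly in $t$. Together with \eqref{split} and \eqref{tint} this proves \eqref{decay}.

For $\phi\in C_c^\infty(\R^n)$ define the singular integral
\[
\sigma(\phi)=\E\int_{\R^{m'+1}}e(-t\cdot\mathbf c)\int_{V_E}e(t\cdot Q(u))\phi(u)\,du\,dt.
\]
The outer integrals converge absolutely by \eqref{gauss} and $\omega(0)<\infty$. By Fourier inversion, $\sigma(\phi)$ is the value at $\mathbf c$ of the continuous density of the image under $(Q_0,\dots,Q_{m'})$ of the averaged measure $\E(\phi\,du|_{V_E})$. Thus $\sigma$ is a positive functional, hence a Radon measure. It is supported on the closed set $M$, and it is non-zero for a suitable $\mathbf c$. Finally, \eqref{gauss} gives \eqref{hyp} with $\kappa=a+\rho b+k\leq331b<n/6$.
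\end{proof}

\subsection{Proof of Theorem \ref{lower}}

Let $d$ be large and choose the parameters so that \eqref{dimension} holds. Apply Proposition \ref{transfer} to the measure from Lemma \ref{measure}, obtaining a measure $\mu$ on $M$. Let $X=x(\spt\mu)$ and let $\nu$ be the image of $\mu$ under $x$. By \eqref{embed}, $D(X)\setminus\{0\}$ is contained in the image of $\Pi(\mu)\cap(-|c_0|,|c_0|)$ under the locally Lipschitz map $t\mapsto(2c_0^2-2t^2)^{1/2}$. So $\mathcal L^1(D(X))=0$ in the first case of Proposition \ref{transfer}, and $\hd D(X)<1$ in the second.

By \eqref{embed}, \eqref{inherit} and \eqref{decay}, if $|\xi|\geq1$ and $P\in\cC$ represents $\xi$, then
\begin{equation}\label{final}
|\widehat\nu(\xi)|\lesssim|P|^{\eta-1}(1+\lambda(P))^{-2b}.
\end{equation}
This already gives $\fd X\geq2-2\eta$.

For $\theta>0$ we also use that $\lambda(P)$ is rarely small. Consider the forms $P'\in\cQ$ such that $(P')^Y$ differs from some $t\cdot Q^Y$ by a form of rank less than $l$. They make up a semi-algebraic cone of dimension at most
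\[
D_0=an+2b+lrb\leq652\,bn\leq2000\,d/r\leq\eps d.
\]
Let $0\leq j\leq i$. If $|P|\leq2^i$ and $\lambda(P)\leq2^j$, then $P$ lies within $2^j$ of this cone. The set of such $P$ is therefore covered by $O(2^{(i-j)D_0})$ balls of radius $2^j$, and its intersection with $\cC$ has $d$-dimensional volume $O(2^{(i-j)D_0+jd})$. Since $\lambda(P)\leq|P|$, for $0<\theta\leq4b/d$ we obtain
\[
\int_{P\in\cC,\,|P|\leq2^i}(1+\lambda(P))^{-4b/\theta}\,dP\lesssim\sum_{j=0}^i2^{(i-j)D_0+jd-4bj/\theta}\lesssim2^{iD_0}.
\]
Combining this with \eqref{final}, for $s>0$,
\[
\int|\widehat\nu(\xi)|^{2/\theta}|\xi|^{s/\theta-d}\,d\xi\lesssim1+\sum_{i\geq0}2^{i((s-2+2\eta)/\theta-d+D_0)},
\]
which is finite provided $s<2-2\eta+\theta(d-D_0)$. Finally, $4b/d\geq1/(r\sqrt d)$, so
\[
\fs X\geq2-2\eta+(1-\eps)\theta d\qquad\text{for all }0\leq\theta\leq1/(r\sqrt d).
\]
After renaming $\eta$, this proves part (2) with $c=1/r$. In the first case of Proposition \ref{transfer} the same set $X$ works for every $\eta>0$, which proves part (1). \qed

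\end{document}
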